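# The period matrix and automorphic Lie algebras of modular type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knibbeler, Lombardo and Veselov proved that the Lie algebra of $\mathfrak g$-valued modular forms, for an action restricted from $\mathrm{SL}_2(\mathbb C)$, is $\mathfrak g$ tensored with the ring of scalar modular forms. Their proof quotes the transformation law of the Eisenstein series $E_2$ and then verifies a matrix identity by computation. We give a short proof from first principles that needs neither step. The isomorphism is the action of the matrix of periods and quasi-periods of the lattice $\mathbb Z\tau+\mathbb Z$. It works because the rows of this matrix are additive and its columns are homogeneous. No result from the theory of modular forms is used.

## 1. The theorem

Let $\Gamma\subset \mathrm{SL}_2(\mathbb Z)$ be a subgroup of finite index, $\mathfrak g$ a finite-dimensional complex Lie algebra, and $\rho:\mathrm{SL}_2(\mathbb C)\to\mathrm{Aut}(\mathfrak g)$ a homomorphism of complex Lie groups. Put $D(t)=\mathrm{diag}(t,t^{-1})$. The grading of $\mathfrak g$ induced by $\rho$ is
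$$
\mathfrak g=\bigoplus_{n\in\mathbb Z}\mathfrak g_n,\qquad
\mathfrak g_n=\{x:\ \rho(D(t))x=t^nx\ \text{ for all } t\in\mathbb C^*\}.
$$

We use the definitions of [KLV, §3]. Let $\mathbb H$ be the upper half plane. Consider holomorphic maps $f:\mathbb H\to\mathfrak g$ such that
$$
f(\gamma\tau)=(c\tau+d)^k\rho(\gamma)f(\tau)\qquad\text{for all }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma. \tag{1}
$$
A map $f$ has *polynomial*, respectively *exponential*, *growth at the cusps* if for each $\sigma\in \mathrm{SL}_2(\mathbb Z)$ there are constants $C,N$ with
$$
\|f(\sigma\tau)\|\le C|\tau|^N,\qquad\text{respectively}\qquad \|f(\sigma\tau)\|\le Ce^{N|\tau|}, \tag{2}
$$
whenever $\operatorname{Im}\tau$ is large enough. Write $\mathfrak M_k$ and $\mathfrak M^!_k$ for the spaces of solutions of (1) with polynomial and exponential growth, respectively. The pointwise bracket makes $\mathfrak M_*=\bigoplus_k\mathfrak M_k$ and $\mathfrak M^!_*=\bigoplus_k\mathfrak M^!_k$ into graded Lie algebras.

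The same definitions for scalar functions, without $\rho$, give the usual rings $M_*$ and $M^!_*$ of holomorphic and weakly holomorphic modular forms for $\Gamma$. Indeed, in a local parameter $q$ at a cusp, the two conditions in (2) bound a scalar form by a power of $\log(1/|q|)$ and by a power of $1/|q|$. So they say that it has a removable singularity, respectively at most a pole.

**Theorem** ([KLV, Theorem 1.1]). *There are isomorphisms of $\mathbb Z$-graded Lie algebras*
$$
\mathfrak g\otimes_{\mathbb C}M_*\;\cong\;\mathfrak M_*,\qquad
\mathfrak g\otimes_{\mathbb C}M^!_*\;\cong\;\mathfrak M^!_*,
$$
*where $\mathfrak g_n\otimes M_l$ and $\mathfrak g_n\otimes M^!_l$ have degree $n+l$. They are also isomorphisms of graded modules over $M_*$ and $M^!_*$, respectively.*

The statement in [KLV] takes $\mathfrak g$ to be simple. This assumption plays no role.

## 2. Earlier work and what is new

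Modular forms with values in symmetric powers of $\mathbb C^2$ were studied by Kuga and Shimura [KS]. Choie and Lee [CL] and Zemel [Z1] described them through quasimodular forms.

The theorem above is due to Knibbeler, Lombardo and Veselov, and theirs is the only proof of it that I know in the literature. In analogy with Kac's untwisting of loop algebras, they apply $\rho$ to an equivariant $\mathrm{SL}_2$-valued function. I keep that idea. They define this function as a product of three exponentials, involving $\tau$, $E_2(\tau)$ and a formal $\ln(d\tau^{1/2})$. They quote the law
$$
E_2(\gamma\tau)=(c\tau+d)^2E_2(\tau)+\frac{12}{2\pi i}\,c\,(c\tau+d), \tag{3}
$$
and deduce equivariance by an eight-line chain of matrix products [KLV, Lemma 3.4].

Knibbeler [Kn] later found an analogous matrix for finite groups acting on the sphere, built from the gradient of a relatively invariant form. Transplanting his construction to the modular group, with the discriminant $\Delta$ as the form, would shorten the computation. So would taking the Serre derivative of $(\tau,1)^T$. But the first shortcut needs $\Delta$ to be a modular form with no zeros in $\mathbb H$, and the second needs (3).

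**What is new is a proof with no modular input and no such computation.** We take the equivariant function to be the period matrix of a lattice. Its equivariance then says only that one may change the basis of a lattice and rescale it. The analysis needed is one use of the residue theorem and the convergence of $\sum|\lambda|^{-3}$ over the nonzero points of a lattice.

The saving can be described exactly. A classical proof of (3), written out in [B, §2], has three steps:

1. Establish additivity, homogeneity and Legendre's relation for the quasi-periods of the Weierstrass zeta function.
2. Compute the Fourier expansion of one quasi-period, to identify it with a multiple of $E_2$.
3. Eliminate the other quasi-period, which turns a linear transformation law into the inhomogeneous law (3).

The matrix computation of [KLV] is a fourth step, and it undoes the third. We omit both, and replace the second by a termwise bound.

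The facts in step 1 are classical, as is their connection with $E_2$ and with the de Rham cohomology of elliptic curves; see [B], [Z2] and [Ka, Appendix 1]. I claim only their use to prove this theorem. They are proved again below, so Sections 3 and 4 rely on none of the references.

## 3. The period matrix

**Lemma.** *There is a holomorphic map $P:\mathbb H\to \mathrm{SL}_2(\mathbb C)$ such that $P(\tau)=O(|\tau|)$ for $\operatorname{Im}\tau\ge1$, and*
$$
P(\gamma\tau)=\gamma\,P(\tau)\,D(c\tau+d)\qquad\text{for all }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{SL}_2(\mathbb Z). \tag{4}
$$

**Proof.** *Definition.* The Weierstrass zeta function of a lattice $L\subset\mathbb C$ is
$$
\zeta_L(z)=\frac1z+\sum_{\lambda\in L\setminus0}\Big(\frac1{z-\lambda}+\frac1\lambda+\frac z{\lambda^2}\Big)
=\frac1z+\sum_{\lambda\in L\setminus 0}\frac{z^2}{\lambda^2(z-\lambda)}.
$$
The terms are $O(|\lambda|^{-3})$, locally uniformly in $z\notin L$. So $\zeta_L$ is meromorphic and odd, and its only poles are simple poles of residue $1$ at the points of $L$.

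The second derivative $\zeta_L''(z)=2\sum_{\lambda\in L}(z-\lambda)^{-3}$ is $L$-periodic. Hence, for $\omega\in L$, the even function $\zeta_L(z+\omega/2)-\zeta_L(z-\omega/2)$ has second derivative zero, and so it is a constant $\eta_L(\omega)$. Thus
$$
\zeta_L(z+\omega)-\zeta_L(z)=\eta_L(\omega). \tag{5}
$$
Attach to each $\omega\in L$ the row vector
$$
r_L(\omega)=\Big(-\frac{\eta_L(\omega)}{2\pi i},\ \ \omega\Big).
$$
By (5), $r_L$ is additive. Since $\zeta_{L/t}(z/t)=t\,\zeta_L(z)$, it is also homogeneous:
$$
r_{L/t}(\omega/t)=r_L(\omega)D(t)\qquad(t\in\mathbb C^*).
$$
Now let $L=\mathbb Z\tau+\mathbb Z$, and define $P(\tau)$ to be the matrix with rows $r_L(\tau)$ and $r_L(1)$.

*Equivariance.* Put $j=c\tau+d$. By additivity, the rows of $\gamma P(\tau)$ are $r_L(a\tau+b)$ and $r_L(c\tau+d)$. By homogeneity, the rows of $\gamma P(\tau)D(j)$ are therefore $r_{L/j}(\gamma\tau)$ and $r_{L/j}(1)$. As $a\tau+b$ and $c\tau+d$ form a basis of $L$, we have $L/j=\mathbb Z\,\gamma\tau+\mathbb Z$. So these are the rows of $P(\gamma\tau)$, which proves (4).

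*Determinant.* Integrate $\zeta_L$ counterclockwise around the parallelogram with vertices $(\pm1\pm\tau)/2$. By (5), the two horizontal sides together contribute $-\eta_L(\tau)$, and the other two contribute $\tau\eta_L(1)$. The only pole inside is $0$, so
$$
\tau\,\eta_L(1)-\eta_L(\tau)=2\pi i. \tag{6}
$$
This is Legendre's relation, and it says that $\det P(\tau)=1$.

*Holomorphy and size.* By (6), it suffices to show that
$$
\eta_L(1)=2\zeta_L(\tfrac12)=4+\sum_{(m,n)\neq(0,0)}\frac{1}{(m\tau+n)^2\,(1-2n-2m\tau)}
$$
is holomorphic in $\tau$ and bounded for $\operatorname{Im}\tau\ge1$. On a half-strip $|\operatorname{Re}\tau|\le B$, $\operatorname{Im}\tau\ge 1/B$, we have $|m|\le B|m\tau+n|$ and $|n|\le|m\tau+n|+B|m|$. So there is $\varepsilon>0$ with $|m\tau+n|\ge\varepsilon(|m|+|n|)$ there, for all integers $m,n$.

Since $|1-2n|\ge|n|$, the series is dominated on the half-strip by $\varepsilon^{-3}\sum(|m|+|n|)^{-3}<\infty$. Its sum is therefore holomorphic on $\mathbb H$ and bounded on each half-strip. It depends only on $L$, so it has period $1$ in $\tau$ and is bounded for $\operatorname{Im}\tau\ge1$. ∎

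## 4. Proof of the theorem

For a holomorphic map $\varphi:\mathbb H\to\mathfrak g$, put
$$
(\Phi\varphi)(\tau)=\rho(P(\tau))\,\varphi(\tau).
$$
Each $\rho(P(\tau))$ is an automorphism of $\mathfrak g$. So $\Phi$ is a linear bijection of the space of holomorphic maps $\mathbb H\to\mathfrak g$ onto itself. It preserves brackets and commutes with multiplication by scalar functions. We check what it does to (1) and (2).

*The transformation law.* Let $f=\Phi\varphi$, $\gamma\in\Gamma$ and $j=c\tau+d$. By (4), the two sides of (1) are
$$
\rho(\gamma P(\tau))\;\rho(D(j))\,\varphi(\gamma\tau)
\qquad\text{and}\qquad
\rho(\gamma P(\tau))\;j^k\varphi(\tau).
$$
Cancel $\rho(\gamma P(\tau))$, and let $\varphi_n$ be the component of $\varphi$ in $\mathfrak g_n$. Then $f$ satisfies (1) if and only if
$$
\varphi_n(\gamma\tau)=j^{\,k-n}\varphi_n(\tau)\qquad\text{for all } n \text{ and all }\gamma\in\Gamma. \tag{7}
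$$

*Growth.* The singular value decomposition writes $A\in \mathrm{SL}_2(\mathbb C)$ as $UD(t)U'$, with $U,U'\in \mathrm{SU}(2)$ and $t=\|A\|\ge1$ the operator norm. Since $\rho$ is bounded on $\mathrm{SU}(2)$,
$$
\|\rho(A)^{\pm1}\|=O(\|A\|^s),\qquad s=\max\{|n|:\mathfrak g_n\ne0\}.
$$
Fix $\sigma\in \mathrm{SL}_2(\mathbb Z)$, with bottom row $(c,d)$. For $\operatorname{Im}\tau\ge1$ we have $1\le|c\tau+d|=O(|\tau|)$, so the Lemma gives $P(\sigma\tau)=O(|\tau|^2)$. Hence $\rho(P(\sigma\tau))^{\pm1}=O(|\tau|^{2s})$. Thus $f$ satisfies either condition in (2) if and only if $\varphi$ satisfies the same condition.

Together with (7), this says that $f\in\mathfrak M_k$ if and only if, for every $n$, the coordinates of $\varphi_n$ lie in $M_{k-n}$. The same holds for $\mathfrak M_k^!$ and $M^!_{k-n}$. So $\Phi$ restricts to bijections
$$
\bigoplus_n\mathfrak g_n\otimes M_{k-n}\longrightarrow\mathfrak M_k,
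\qquad
\bigoplus_n\mathfrak g_n\otimes M^!_{k-n}\longrightarrow\mathfrak M^!_k .
$$
Summing over $k$ gives both isomorphisms of graded Lie algebras and graded modules. ∎

## 5. Comparison of the isomorphisms

This section is not needed for the proof.

The classical evaluation $\eta_L(1)=\pi^2E_2(\tau)/3$ [B, Proposition 2.1], together with (6), gives
$$
P(\tau)=\begin{pmatrix}1+\frac{2\pi i}{12}\,\tau E_2(\tau)&\tau\\[2pt] \frac{2\pi i}{12}\,E_2(\tau)&1\end{pmatrix}.
$$
This is the matrix $\Phi_1(\tau)$ of [KLV, §2]. Our proof therefore yields the same explicit isomorphism, and the applications in [KLV] are unchanged.

For $\Gamma=\mathrm{SL}_2(\mathbb Z)$, $\mathfrak g=\mathfrak{sl}_2$ and $\rho=\mathrm{Ad}$, this agreement is forced up to a constant. In that case $M_0=\mathbb C$, $M_2=0$, and $M_k=0$ for $k<0$. So a graded $M_*$-linear Lie algebra automorphism of $\mathfrak{sl}_2\otimes M_*$ acts on the standard basis $F,H,E$ by
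$$
F\mapsto uF,\qquad H\mapsto vH,\qquad E\mapsto wE+\psi F,
$$
with $u,v,w\in\mathbb C$, $u\neq0$ and $\psi\in M_4$. The relations $[H,F]=-2F$, $[H,E]=2E$ and $[E,F]=H$ give, in turn, $v=1$, $\psi=0$ and $uw=1$. Hence every isomorphism $\mathfrak{sl}_2\otimes M_*\to\mathfrak M_*$ as in the theorem is conjugation by $P(\tau)D(t)$ for a constant $t$. In this case any proof of the theorem must arrive at the period matrix, up to the normalisation of its columns.
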